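\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,left=3cm,right=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Short Proof of Uniqueness and Regularity for the\\ Fractional Harmonic Gradient Flow in $S^{n-1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a self-contained proof of Wettstein's theorem on the half-harmonic gradient flow from $S^1$ to $S^{n-1}$ with small initial energy, covering existence, uniqueness, smoothness and convergence to a point. The main step is an $H^1$-estimate for weak solutions. It follows from the Cauchy--Schwarz inequality for Fourier coefficients, once the symbol $|k|$ of the half-Laplacian is replaced by $\min(|k|,N)$. The same truncation provides the solution. The energy threshold is explicit and independent of $n$, and the convergence is exponential in $H^1$.
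\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the gradient flow of the half-Dirichlet energy for maps from the circle to a sphere. Its model is the harmonic map flow $u_t-\Delta u=u|\nabla u|^2$ in two dimensions. For that flow, Struwe \cite{struwe85} constructed global solutions and proved their uniqueness under an additional regularity assumption. Rivi\`ere \cite{riviere} showed that sphere-valued weak solutions of small energy satisfy this assumption automatically, and Freire \cite{freire} extended uniqueness to all weak solutions with non-increasing energy.

Half-harmonic maps, introduced by Da Lio and Rivi\`ere \cite{dlr}, are the critical points of $\frac12\int|(-\Delta)^{1/4}u|^2$. For maps $S^1\to S^{n-1}\subset\R^n$, $n\geq2$, the associated gradient flow is
\begin{equation}\label{flow}
u_t+(-\Delta)^{1/2}u=u\,|d_{1/2}u|^2,\qquad
|d_{1/2}u|^2(x):=\int_{S^1}\frac{|u(x)-u(y)|^2}{|e^{ix}-e^{iy}|^2}\,dy .
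\end{equation}
Throughout, $S^1=\R/2\pi\Z$ carries the invariant measure of total mass one. This fixes the constant in \eqref{flow} so that $|d_{1/2}u|^2$ is the Lagrange multiplier of the constraint $|u|=1$. We write $\|\cdot\|$ for the $L^2(S^1)$-norm and set
$$\Lambda:=(-\Delta)^{1/2},\qquad \lambda_u:=|d_{1/2}u|^2,\qquad [u]_r:=\|(-\Delta)^{r/2}u\|,\qquad \eps:=\tfrac1{12}.$$

Global weak solutions were constructed by Schikorra, Sire and Wang \cite{ssw}. Wettstein \cite{wettstein} proved uniqueness, smoothness and subconvergence for small energy. His uniqueness proof uses the fractional Wente inequality of Mazowiecka and Schikorra \cite{ms} and Triebel--Lizorkin spaces. His smoothness proof uses maximal $L^p$-regularity, the inverse function theorem, density of smooth maps and local energy estimates. Struwe \cite{struwe24} treated large data and more general targets by harmonic extension, with uniqueness among more regular solutions. Wright \cite{wright} extended this uniqueness to weak solutions, relying on Wettstein's regularity lemma. For small data on Euclidean space see \cite{melsak,km}, and for a weak--strong uniqueness principle see \cite{kms}.

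Our aim is an elementary proof of the main result of \cite{wettstein}, in the following slightly sharper form.

\begin{thm}\label{main}
Let $u_0\in H^{1/2}(S^1;S^{n-1})$ satisfy $[u_0]_{1/2}\le\eps$. Then there is a unique energy class solution $u$ of \eqref{flow} with $u(t)\to u_0$ in $L^2$ as $t\to0$ and
\begin{equation}\label{decay}
[u(t)]_{1/2}\le[u_0]_{1/2}\qquad\text{for all }t\ge0 .
\end{equation}
It remains unique if \eqref{decay} is weakened to $[u(t)]_{1/2}\le\eps$ for almost every $t$. Moreover, $u\in C^\infty(]0,\infty[\times S^1)$, and there is $p\in S^{n-1}$ such that, with an absolute constant $C$,
$$\|u(t)-p\|_{H^1}\le Ce^{-t/4}\qquad\text{for all }t\geq1 .$$
\end{thm}

Here the \textit{energy class} consists of the maps $u:\R_+\times S^1\to S^{n-1}$ with
$$u\in L^\infty(\R_+;H^{1/2}(S^1)),\qquad u_t\in L^2(\R_+;L^2(S^1)),$$
and \eqref{flow} is understood in the sense of distributions. Such maps satisfy $u\cdot u_t=0$. We always use the representative that is continuous from $[0,\infty[$ to $L^2$.

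As in \cite[Theorems 3.1 and 3.3]{wettstein}, uniqueness refers to solutions obeying the energy bound. The introductory statement \cite[Theorem 1.3]{wettstein} lists this bound among the conclusions, but it is a hypothesis of the uniqueness theorem proved there. Appendix A weakens it to a bound on the upward jumps of the energy. With no such condition, uniqueness fails for the classical flow \cite{topping}. Whether it also fails for \eqref{flow} is the backward bubbling question of \cite{struwe24}, which we do not address.

For uniqueness we keep the plan of \cite{riviere,wettstein}: solutions in $L^2_tH^1_x$ are unique, and weak solutions of small energy belong to this space. The difficulty lies in the second step. To state it, we define for $u\in L^2(S^1;\R^n)$ a distribution $J(u)$ by
\begin{equation}\label{defJ}
\widehat{J(u)}(m):=\frac12\sum_{j+k=m}(|k|-|j|)\,\hat u(j)\wedge\hat u(k).
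\end{equation}
The series converges absolutely because $\big||k|-|j|\big|\le|m|$. For smooth $u$ we have $J(u)=u\wedge\Lambda u$.

\begin{prop}\label{key}
Let $u\in H^{1/2}(S^1;S^{n-1})$ satisfy $[u]_{1/2}\le\eps$ and $J(u)\in L^2$. Then $u\in H^1(S^1)$ and
$$[u]_1\le2\|J(u)\| .$$
\end{prop}

The closest earlier results are \cite[Lemma 3.4]{wettstein} and \cite[Proposition 3.1]{struwe24}. The first obtains $u\in H^1$ from the Wente inequality. The second proves the estimate for maps already known to lie in $H^1$, by splitting $\Lambda u$ into tangential and normal parts and absorbing the normal part. We apply this splitting to $\Lambda_Nu$, where $\Lambda_N$ has the symbol $\min(|k|,N)$. Since $\Lambda_Nu\in L^2$ from the outset, absorption is legitimate for weak solutions, and one computation gives both the regularity and the estimate. To our knowledge this argument is new.

The other ideas have known sources. Passing to weak limits in a wedge product form of the equation goes back to Shatah \cite{shatah} and Chen \cite{chen}; for its fractional versions see \cite{dlr,ms,ssw}. Koch, Melcher and S\"uli \cite{kms} pass to the limit in this form using Fourier series and another bounded approximation of $\Lambda$. The Fourier expansion of $|d_{1/2}u|^2$ is used in \cite[Section 3.3]{wettstein}, and its exact symbol appears in \cite{kms}. No result of these papers is used in our proof, which needs only textbook analysis.

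Section 2 collects two lemmas on Fourier series. In Section 3 we rewrite the equation and then prove uniqueness, existence and regularity, and convergence. Appendix A is not needed for Theorem \ref{main}.

\section{Preliminaries}

\subsection{Fourier Series and Sobolev Spaces}

We use $\hat f(k)=\int_{S^1}fe^{-ikx}dx$, so that $\Lambda$ has the symbol $|k|$ and
$$[f]_r^2=\sum_{k}|k|^{2r}|\hat f(k)|^2\quad(r>0),\qquad \|f\|_{H^r}^2:=\sum_k(1+|k|)^{2r}|\hat f(k)|^2 .$$
Recall that $H^r(S^1)$ is an algebra for $r\ge1$. For $b,c\in\mathbb C^n$, the products $b\cdot c=\sum_pb_pc_p$ and $b\wedge c=(b_pc_q-b_qc_p)_{p<q}$ are bilinear and have modulus at most $|b||c|$. For real vectors,
\begin{equation}\label{pyth}
|c|^2=(b\cdot c)^2+|b\wedge c|^2\qquad\text{if }|b|=1 .
\end{equation}
Our bilinear estimates all come from the following simple bound of paraproduct type.

\begin{lem}\label{cs}
For non-negative sequences $(\alpha_j)_{j\in\Z}$ and $(\beta_k)_{k\in\Z}$,
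$$\sum_{m\in\Z}\Big(\sum_{j+k=m,\ |j|\le|k|}\alpha_j\beta_k\Big)^2\le\Big(\sum_j\alpha_j^2\Big)\Big(\sum_k(2|k|+1)\beta_k^2\Big).$$
If $\alpha_0=0$, the factor $2|k|+1$ may be replaced by $2|k|$.
\end{lem}

\begin{proof}
By Cauchy--Schwarz, the $m$-th term is at most $\big(\sum_j\alpha_j^2\big)\sum_{j+k=m,\,|j|\le|k|}\beta_k^2$. In the sum over $m$, each $\beta_k^2$ occurs once for every $j$ with $|j|\le|k|$. If $\alpha_0=0$, omit $j=0$ from the start.
\end{proof}

The choice $\alpha=\beta=|\hat w|$ gives the Ladyzhenskaya inequality
\begin{equation}\label{lady}
\big\||w|^2\big\|\le2\|w\|\big(\|w\|^2+2[w]_{1/2}^2\big)^{1/2}.
\end{equation}

\subsection{Fractional Gradients}

For $f,g\in H^{1/2}(S^1;\R^n)$ let
$$\Gamma(f,g)(x):=\int_{S^1}\frac{(f(x)-f(x+h))\cdot(g(x)-g(x+h))}{|1-e^{ih}|^2}\,dh ,$$
so that $\lambda_u=\Gamma(u,u)$.

\begin{lem}\label{gamma}
We have $\int_{S^1}\lambda_f\,dx=[f]_{1/2}^2$ and
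\begin{equation}\label{symbol}
\widehat{\Gamma(f,g)}(m)=\frac12\sum_{j+k=m}(|j|+|k|-|m|)\,\hat f(j)\cdot\hat g(k).
\end{equation}
If $u\in H^1(S^1;S^{n-1})$, then $\lambda_u=u\cdot\Lambda u$. Finally, for $r\ge0$,
\begin{equation}\label{tame}
\|\Gamma(f,g)\|_{H^r}\le2^{r+1}\big([f]_1\|g\|_{H^{r+1/2}}+[g]_1\|f\|_{H^{r+1/2}}\big).
\end{equation}
\end{lem}

\begin{proof}
Put $e_k(h):=1-e^{ikh}$. The quotient $e_k/e_1$ is, up to sign, a sum of $|k|$ distinct exponentials, so $\int|e_k/e_1|^2dh=|k|$. The first claim now follows from Parseval's identity in $x$.

The $m$-th Fourier coefficient in $x$ of the numerator in $\Gamma(f,g)$ is $\sum_{j+k=m}e_je_k\,\hat f(j)\cdot\hat g(k)$. Since $\int|e_je_k|/|e_1|^2\,dh\le\sqrt{|j||k|}$, we may divide by $|e_1|^2$ and integrate term by term. The imaginary part of $e_je_k$ is odd in $h$, and its real part is $\frac12(|e_j|^2+|e_k|^2-|e_{j+k}|^2)$. This proves \eqref{symbol}, which for $u\in H^1$ reads $\lambda_u=u\cdot\Lambda u-\frac12\Lambda|u|^2$. The last term vanishes if $|u|=1$.

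For \eqref{tame}, note that $0\le\frac12(|j|+|k|-|m|)\le\min(|j|,|k|)$. On the terms with $|j|\le|k|$ we have $1+|m|\le2(1+|k|)$, and we apply Lemma \ref{cs} with $\alpha_j=|j||\hat f(j)|$ and $\beta_k=(1+|k|)^r|\hat g(k)|$. For the other terms, exchange $f$ and $g$.
\end{proof}

\section{The Flow with Values in $S^{n-1}$}

This section proves Theorem \ref{main}. For an integer $N\ge1$, let $\Lambda_N$ be the Fourier multiplier with symbol
$$a(k):=\min(|k|,N).$$
It is bounded on $L^2$, and symmetrising in $j$ and $k$ gives
\begin{equation}\label{wedgeN}
\widehat{u\wedge\Lambda_Nu}(m)=\frac12\sum_{j+k=m}(a(k)-a(j))\,\hat u(j)\wedge\hat u(k),\qquad u\in L^2(S^1;\R^n).
\end{equation}

\subsection{The Gradient Flow Equation in Wedge Form}

\begin{lem}\label{equiv}
Every energy class solution of \eqref{flow} satisfies
\begin{equation}\label{wedge}
u\wedge u_t+J(u)=0\qquad\text{for almost every }t .
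\end{equation}
Conversely, if a map in the energy class satisfies \eqref{wedge} and $u(t)\in H^1$ for almost every $t$, then it solves \eqref{flow}.
\end{lem}

\begin{proof}
We first check that $J(u)=u\wedge\Lambda u$ whenever $u\in H^{1/2}\cap L^\infty$ and $\Lambda u\in L^1$. The Fej\'er means of $\Lambda u$ converge to it in $L^1$, so
$$\widehat{u\wedge\Lambda u}(m)=\lim_{K\to\infty}\sum_{j+k=m}\Big(1-\frac{|k|}K\Big)_+|k|\,\hat u(j)\wedge\hat u(k)=\sum_{j+k=m}|k|\,\hat u(j)\wedge\hat u(k).$$
The last series converges absolutely because $|k|\le|m|+\sqrt{|j||k|}$. Symmetrising it gives \eqref{defJ}.

Let $u$ solve \eqref{flow}. Testing with $\eta(t)e^{-ikx}$, for $\eta\in C_c^\infty(]0,\infty[)$ and $k\in\Z$, shows that $\Lambda u=\lambda_uu-u_t\in L^1(S^1)$ for almost every $t$. The wedge product with $u$ is \eqref{wedge}.

Conversely, if $u(t)\in H^1$, then \eqref{wedge} says that $u_t+\Lambda u$ is parallel to $u$. Its component along $u$ is $u\cdot\Lambda u=\lambda_u$, by Lemma \ref{gamma}.
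\end{proof}

\subsection{Uniqueness}

\subsubsection{Stability under Higher Regularity}

\begin{lem}\label{stab}
Let $0\le s<t$, and let $u,v$ be energy class solutions of \eqref{flow} that belong to $L^2([s,t];H^1)$. Then $\mu:=\|\lambda_u+\lambda_v\|$ lies in $L^2([s,t])$, and $w:=u-v$ satisfies
$$\|w(t)\|^2+\int_s^t[w]_{1/2}^2\,dt'\le\exp\Big(\frac{t-s}2+2\int_s^t\mu^2\,dt'\Big)\|w(s)\|^2 .$$
\end{lem}

\begin{proof}
The claim about $\mu$ follows from \eqref{tame} with $r=0$. All terms of both equations therefore lie in $L^2([s,t]\times S^1)$, and we may multiply their difference by $2w$. From $|u|=|v|=1$ we get $2u\cdot w=-2v\cdot w=|w|^2$. Hence, by \eqref{lady} and Young's inequality,
$$\frac d{dt}\|w\|^2+2[w]_{1/2}^2=\int_{S^1}(\lambda_u+\lambda_v)|w|^2\,dx\le\mu\big\||w|^2\big\|\le\Big(\frac12+2\mu^2\Big)\|w\|^2+[w]_{1/2}^2 .$$
Gronwall's lemma concludes the proof.
\end{proof}

\subsubsection{Improved Regularity of Weak Solutions}

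\begin{proof}[Proof of Proposition \ref{key}]
Fix $N$. Let $\theta(m):=a(m)/|m|$ for $m\ne0$ and $\theta(0):=1$, so that $0<\theta\le1$. For $m=j+k$ define
$$\sigma(j,k):=a(j)+a(k)-a(m),\qquad \tau(j,k):=a(k)-a(j)-\theta(m)(|k|-|j|).$$
Since $|u|=1$, we have $a(m)\sum_{j+k=m}\hat u(j)\cdot\hat u(k)=0$ for every $m$. Together with \eqref{defJ} and \eqref{wedgeN}, this gives
\begin{align}
\widehat{u\cdot\Lambda_Nu}(m)&=\frac12\sum_{j+k=m}\sigma(j,k)\,\hat u(j)\cdot\hat u(k),\label{normal}\\
\widehat{u\wedge\Lambda_Nu}(m)-\theta(m)\widehat{J(u)}(m)&=\frac12\sum_{j+k=m}\tau(j,k)\,\hat u(j)\wedge\hat u(k).\label{tangential}
\end{align}
We claim that both symbols are controlled by the lower frequency:
\begin{equation}\label{claim}
|\sigma(j,k)|\le2a(j),\qquad|\tau(j,k)|\le2a(j)\qquad\text{if }|j|\le|k| .
\end{equation}
Indeed, $a$ is even and subadditive, so $|a(k)-a(m)|\le a(j)$. This settles $\sigma$. Next, write
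$$\tau(j,k)=\big(a(k)-a(m)-a(j)\big)+\theta(m)\big(|m|+|j|-|k|\big).$$
The first summand lies in $[-2a(j),0]$. The triangle inequality and $|j|\le|k|$ give
$$0\le|m|+|j|-|k|\le\min(2|j|,|m|),$$
so the second summand lies between $0$ and $\min(2|j|,N)\le2a(j)$. This proves \eqref{claim}.

Both $|\sigma|$ and $|\tau|$ are symmetric in $j$ and $k$. The right-hand sides of \eqref{normal} and \eqref{tangential} are therefore bounded in modulus by
\begin{equation}\label{majorant}
2\sum_{j+k=m,\ |j|\le|k|}a(j)|\hat u(j)|\,|\hat u(k)| .
\end{equation}
By Lemma \ref{cs} and $a(0)=0$, the $\ell^2$-norm of this sequence is at most
$$2\sqrt2\,[u]_{1/2}\|\Lambda_Nu\|\le\tfrac14\|\Lambda_Nu\|.$$
Now \eqref{pyth} and Parseval's identity yield
$$\|\Lambda_Nu\|\le\|u\cdot\Lambda_Nu\|+\|u\wedge\Lambda_Nu\|\le\|J(u)\|+\tfrac12\|\Lambda_Nu\| .$$
Since $\|\Lambda_Nu\|$ is finite, we conclude that $\|\Lambda_Nu\|\le2\|J(u)\|$. Let $N\to\infty$ and use monotone convergence.
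\end{proof}

Suppose that a map $u$ in the energy class satisfies \eqref{wedge} and $[u(t)]_{1/2}\le\eps$ for almost every $t$. Proposition \ref{key}, and \eqref{tame} with $r=0$, then give
\begin{equation}\label{h1}
[u(t)]_1\le2\|u_t(t)\|,\qquad\|\lambda_{u(t)}\|\le C\|u_t(t)\|\qquad\text{for almost every }t,
\end{equation}
with an absolute constant $C$. By Lemma \ref{equiv}, this applies to every energy class solution with $[u(t)]_{1/2}\le\eps$ almost everywhere. Such solutions thus lie in $L^2([0,T];H^1)$ for all $T$. By Lemma \ref{stab} with $s=0$, two of them with the same initial datum coincide. This proves the uniqueness statements of Theorem \ref{main}.

\subsection{Existence and Regularity}

\subsubsection{Approximation and Global Existence}

The operator $\Lambda_N-N\,\mathrm{Id}$ is convolution with a real trigonometric polynomial, so $\Lambda_N$ is bounded on $L^\infty(S^1;\R^n)$. In this Banach space, consider the ordinary differential equation
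\begin{equation}\label{ode}
v_t=(v\cdot\Lambda_Nv)\,v-|v|^2\Lambda_Nv,\qquad v(0)=u_0 .
\end{equation}
The right-hand side is Lipschitz on bounded sets and pointwise orthogonal to $v$. The local solution $v=v_N$ therefore satisfies $|v|=1$ and exists for all $t\ge0$. Multiplying \eqref{ode} by $2v_t$ and integrating, we obtain
\begin{equation}\label{energyN}
\sum_ka(k)|\hat v(t,k)|^2+2\int_0^t\|v_t\|^2\,dt'=\sum_ka(k)|\hat u_0(k)|^2\le[u_0]_{1/2}^2 .
\end{equation}
In particular,
$$\|v_N(t)-v_N(s)\|\le\eps|t-s|^{1/2},\qquad\sum_{|k|\ge K}|\hat v_N(t,k)|^2\le\frac{\eps^2}K\quad\text{for }N\ge K.$$
So the sequence $(v_N)$ is equicontinuous with values in $L^2$, and it is precompact in $L^2$ at each time. By Arzel\`a--Ascoli, a subsequence converges to a map $u$ in $C([0,T];L^2)$ for every $T$. Along it, $\partial_tv_N\rightharpoonup u_t$ in $L^2(\R_+\times S^1)$. Clearly $|u|=1$ and $u(0)=u_0$. Lower semicontinuity in \eqref{energyN} gives \eqref{decay} and $2\int_0^\infty\|u_t\|^2dt\le\eps^2$. Thus $u$ lies in the energy class.

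By \eqref{ode} we have $v\wedge v_t+v\wedge\Lambda_Nv=0$. Fix $m$ and take the $m$-th Fourier coefficient of this identity. The first term converges to $\widehat{u\wedge u_t}(m)$ in $\mathcal D'(]0,\infty[)$, as $v$ converges strongly and $v_t$ weakly. The second term is given by \eqref{wedgeN}, where $|a(k)-a(j)|\le|m|$. Replacing $v$ by $u$ changes it by at most $|m|\|v-u\|$. By dominated convergence, it therefore tends to $\widehat{J(u)}(m)$, pointwise and boundedly in $t$.

Hence $u$ satisfies \eqref{wedge}, and so also \eqref{h1}. By Lemma \ref{equiv}, it solves \eqref{flow}. From now on, $u$ denotes this solution.

\subsubsection{Smoothness}

Apply Lemma \ref{stab} to $u$ and its translate $v(t,x):=u(t,x+h)$. By \eqref{h1}, $\int_0^\infty\mu^2dt$ is bounded by an absolute constant. Divide by $h^2$ and let $h\to0$. Since $|1-e^{ikh}|/|h|$ is at most $|k|$ and tends to $|k|$, Fatou's lemma gives
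\begin{equation}\label{prop}
[u(t)]_1^2+\int_s^t[u]_{3/2}^2\,dt'\le Ce^{(t-s)/2}[u(s)]_1^2,\qquad0\le s<t .
\end{equation}
The right-hand side is finite for almost every $s$. Therefore $u\in X_1$, where
$$X_r:=L^\infty_{loc}(]0,\infty[;H^r)\cap L^2_{loc}(]0,\infty[;H^{r+1/2}).$$

Suppose that $u\in X_r$ for some $r\geq1$. By \eqref{tame} and the algebra property, $g:=\lambda_uu$ satisfies
$$\|g\|_{H^r}\le C_r\,[u]_1\|u\|_{H^r}\|u\|_{H^{r+1/2}}\in L^2_{loc}(]0,\infty[).$$
Taking the squared modulus of $\partial_t\hat u(k)+|k|\hat u(k)=\hat g(k)$, we find
$$|k|\,\frac d{dt}|\hat u(k)|^2+k^2|\hat u(k)|^2\le|\hat g(k)|^2.$$
Integrate in time, multiply by $|k|^{2r}$ and sum over $k$. For $0<s<t$ this yields
$$[u(t)]_{r+1/2}^2+\int_s^t[u]_{r+1}^2\,dt'\le[u(s)]_{r+1/2}^2+\int_s^t[g]_r^2\,dt' .$$
Again the right-hand side is finite for almost every $s$, so $u\in X_{r+1/2}$.

By induction, $u$ is locally bounded on $]0,\infty[$ with values in every $H^r$. As it is continuous in $L^2$, interpolation shows that it is continuous in every $H^r$. Finally, $u_t=\Phi(u)$ with $\Phi(f):=\Gamma(f,f)f-\Lambda f$. For $r\geq1$, \eqref{tame} shows that $\Phi:H^{r+1}\to H^r$ is a continuous polynomial map, hence smooth. Induction on $l$ now gives $u\in C^l(]0,\infty[;H^r)$ for all $l$ and $r$. Thus $u\in C^\infty(]0,\infty[\times S^1)$.

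\subsection{Convergence}

For $t>0$ we may multiply \eqref{flow} by $2u_t$. With \eqref{h1}, this gives
$$\frac d{dt}[u]_{1/2}^2=-2\|u_t\|^2\le-\frac12[u]_1^2\le-\frac12[u]_{1/2}^2 .$$
Combined with \eqref{decay}, it follows that
$$[u(t)]_{1/2}^2\le\eps^2e^{-t/2}\quad(t\geq0),\qquad\int_{t-1}^t[u]_1^2\,ds\le2\eps^2e^{-(t-1)/2}\quad(t\ge1).$$
Averaging \eqref{prop} over $s\in\,]t-1,t[$, we obtain $[u(t)]_1\le Ce^{-t/4}$ for $t\geq1$. The mean value of $u$ satisfies
$$\Big|\frac d{dt}\hat u(t,0)\Big|=\Big|\int_{S^1}\lambda_uu\,dx\Big|\le[u(t)]_{1/2}^2\le e^{-t/2},$$
so it has a limit $p\in\R^n$ with $|\hat u(t,0)-p|\le2e^{-t/2}$. Altogether, $\|u(t)-p\|_{H^1}\le Ce^{-t/4}$ for $t\geq1$, and $|p|=1$ because $|u|=1$. The proof of Theorem \ref{main} is complete.\hfill$\square$

\appendix

\section{Uniqueness without Small Energy}

The proof of Proposition \ref{key} needs smallness only at high frequencies. This recovers \cite[Theorem 1.2]{wright} for spheres, with an explicit constant.

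\begin{prop}
Two energy class solutions of \eqref{flow} with the same initial datum coincide, provided each of them satisfies
$$\limsup_{s\downarrow t}\,[u(s)]_{1/2}^2<[u(t)]_{1/2}^2+\eps^2\qquad\text{for all }t\ge0 .$$
\end{prop}

\begin{proof}
First consider $u\in H^{1/2}(S^1;S^{n-1})$ with $J(u)\in L^2$, and let $R\geq1$ be such that
\begin{equation}\label{tail}
\sum_{|k|>R}|k||\hat u(k)|^2\le\eps^2 .
\end{equation}
Split \eqref{majorant} according to whether $|k|>R$ or $|k|\le R$. By Lemma \ref{cs}, the two parts have $\ell^2$-norms at most $\frac14\|\Lambda_Nu\|$ and $3R^{3/2}$, respectively. The proof of Proposition \ref{key} then gives
\begin{equation}\label{large}
[u]_1\le2\|J(u)\|+12R^{3/2}.
\end{equation}

Now let $u,v$ be the two solutions, and suppose that $[0,t_0]$ is the maximal interval on which they agree, with $t_0<\infty$. Choose $R$ so large that
$$\limsup_{s\downarrow t_0}\,[u(s)]_{1/2}^2-\sum_{|k|\le R}|k||\hat u(t_0,k)|^2<\eps^2,$$
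and likewise for $v$. The finite sum is continuous in time, so $u(s)$ and $v(s)$ satisfy \eqref{tail} for all $s$ in some interval $]t_0,t_1]$. By \eqref{wedge} and \eqref{large}, both solutions lie in $L^2([t_0,t_1];H^1)$. Lemma \ref{stab} shows that they agree on $[t_0,t_1]$, a contradiction.
\end{proof}

\end{document}
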